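\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\kl}{\kappa_\lambda}

\begin{document}
\title{A Two-Parameter R\'enyi Secrecy Capacity and the Exact Strong Converse Exponent of Multiterminal Secret Key Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The secret key capacities of the multiterminal source and channel models are known from the work of Csisz\'ar and Narayan, but the speed at which key agreement fails above these capacities has not been determined. In this paper, we introduce a two-parameter R\'enyi secrecy capacity, defined by a minimum over fractional partitions whose total weight is limited by the R\'enyi order. It contains the Lapidoth--Pfister mutual information and the two-parameter R\'enyi conditional entropy as special cases. We establish its monotonicity, its limit at order one and a variational expression. We then prove that it gives the exact strong converse exponent of secret key agreement, under the total variation distance and under the R\'enyi divergence of every order in $(0,1)$. The formula is single-letter. It holds for any number of terminals and helpers, with public side information, adaptive channel inputs and unlimited interaction, and the converse bound is valid at every blocklength. Finally, we deduce an exponential strong converse for the multiterminal channel model, and a strong converse under weak secrecy that answers a question of Tyagi and Narayan.
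\end{abstract}

\section{Introduction}
Secret key agreement by public discussion, introduced by Maurer~\cite{Maurer} and by Ahlswede and Csisz\'ar~\cite{AC}, is a basic task of information-theoretic cryptography. Csisz\'ar and Narayan found its capacity for any number of terminals that observe a memoryless source~\cite{CN04} or are connected by a memoryless channel with one sender~\cite{CN08}. In these models some terminals may be helpers that do not need the key, and some observations may be revealed to the eavesdropper. The capacity is a minimum over fractional partitions of the terminals. Ordinary partitions suffice when there are no helpers~\cite{CZ}, but not in general~\cite{PB}.

Less is known above capacity. For the source model, Tyagi and Narayan~\cite{TN} proved a strong converse when the leakage vanishes sufficiently fast, and asked whether it persists under weak secrecy. Tyagi and Watanabe~\cite{TW15} proved a strong converse under the total variation distance when there are no helpers. For the channel model, strong converses for two terminals were obtained in~\cite{TW14,HTW}, and~\cite{TW14} also gives upper bounds for more terminals. None of these works determines the \emph{strong converse exponent}, the best exponential rate at which the quality of the key decays. This exponent is classical for channel coding~\cite{Arimoto,DK}. For privacy amplification it has been studied by Hayashi and Tan~\cite{HT}, Berta and Yao~\cite{BY}, Li, Li and Yu~\cite{LLY}, and Rubboli and Tomamichel~\cite{RT}. Recently, Cheng, Hirche and Tomamichel~\cite{CHT} gave a regularized formula for wiretap channels without public discussion. For key agreement with interactive discussion, we are not aware of an exact formula for general sources, even with two terminals.

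\subsection{Our Contributions}
The paper makes three contributions.
\begin{enumerate}
\item We define a two-parameter R\'enyi secrecy capacity $\Ct_{\alpha,\beta}$ for a model that includes both the source and the channel model. We relate it to known R\'enyi quantities and prove its basic properties. Unlike the ordinary capacity, it involves only the fractional partitions of total weight at most $1/(1-\alpha)$.

\item We determine the strong converse exponent of multiterminal secret key agreement at all rates, under the total variation distance and the R\'enyi divergence of order $\beta\in(0,1)$. Changing the law of the source or channel alone does not give the right answer. The terminals also profit from the rare event that their independent private random variables satisfy a parity constraint. We show that this one kind of correlation matches everything that interaction and adaptive inputs can achieve.

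\item We derive an exponential strong converse for the source and channel models with arbitrary helpers, and a strong converse under weak secrecy. For two terminals, the exponent gives an operational meaning to the Lapidoth--Pfister mutual information of every order above one.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:pre} fixes the notation and recalls the Csisz\'ar--Narayan capacity. Section~\ref{sec:cap} defines the R\'enyi secrecy capacity and studies its properties. The strong converse exponent is determined in Section~\ref{sec:exp}, and its consequences are drawn in Section~\ref{sec:cons}. Section~\ref{sec:con} discusses what remains open, and the Appendix collects auxiliary lemmas.

\section{Notation and Preliminaries}\label{sec:pre}
\subsection{Basic Notation}
All alphabets are finite, and $\log$ and $\exp$ are to base $2$. We write $[m]=\{1,\dots,m\}$, $|x|^+=\max\{x,0\}$, and $P^{\times n}$ for a product distribution. For $X=(X_1,\dots,X_m)$ and $B\subseteq[m]$, let $X_B=(X_j)_{j\in B}$ and $B^c=[m]\setminus B$. A subscript, as in $H(X|Z)_Q$, indicates the underlying distribution. We write $Q\ll P$ if the support of $Q$ lies in that of $P$.

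\subsection{R\'enyi Divergence and Information Measures}
For a distribution $P$ and a nonnegative function $g$, let $D(P\|g)=\sum_xP(x)\log\frac{P(x)}{g(x)}$ and
\begin{equation}
D_\gamma(P\|g):=\frac1{\gamma-1}\log\sum_xP(x)^\gamma g(x)^{1-\gamma},\qquad\gamma\in(0,1)\cup(1,\infty).
\end{equation}
The orders $1$ and $\infty$ are defined as limits. The Lapidoth--Pfister mutual information~\cite{LP} and the two-parameter R\'enyi conditional entropy~\cite{HT,RGT,LLY} are
\begin{align}
J_\gamma(X_1:X_2)&:=\inf_{q_1,q_2}D_\gamma(P_{X_1X_2}\|q_1\times q_2),\\
\widetilde H_{\alpha,\beta}(X|Z)&:=\frac{\alpha}{\beta(1-\alpha)}\log\sum_zP_Z(z)\Big(\sum_xP_{X|Z}(x|z)^\alpha\Big)^{\beta/\alpha},
\end{align}
where $q_1,q_2$ range over strictly positive distributions.

\subsection{Fractional Partitions and Secrecy Capacity}
Fix $m$ terminals and a set $A\subseteq[m]$ of $a=|A|\ge2$ terminals that want the key. The others are helpers. Let $\mathcal B$ be the family of nonempty sets $B\subseteq[m]$ with $A\not\subseteq B$. A \emph{fractional partition} is a nonnegative vector $\lambda=(\lambda_B)_{B\in\mathcal B}$ with $\sum_{B\ni j}\lambda_B=1$ for every $j\in[m]$. These vectors form a polytope $\Lambda$. Put $|\lambda|=\sum_B\lambda_B$ and $\kl=|\lambda|-1$, so that
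\begin{equation}\label{eq:weights}
\sum_{B\ni j}\lambda_B=1,\qquad\sum_{B\not\ni j}\lambda_B=\kl,\qquad j\in[m].
\end{equation}
Summing the first identity over $j\in A$ and over $j\in[m]$ gives
\begin{equation}\label{eq:range}
\frac a{a-1}\le|\lambda|\le m.
\end{equation}
The lower bound is attained: split $[m]$ into $a$ blocks, each containing one member of $A$, and give weight $1/(a-1)$ to the complement of each block. For random variables $X=(X_1,\dots,X_m)$ and $V$, define
\begin{align}
G_\lambda(X|V)&:=H(X|V)-\sum_B\lambda_BH(X_B|X_{B^c},V)\nonumber\\
&\phantom{:}=\sum_B\lambda_BH(X_{B^c},V)-\kl H(X,V)-H(V).\label{eq:G}
\end{align}
This quantity is nonnegative (Lemma~\ref{lem:CNineq}) and additive over independent collections. We omit $V$ when it is constant.

We use the following coding theorem. It is the achievability part of the private key capacity theorem, with $Z$ as the observation of a compromised terminal.

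\begin{lemma}[{\cite[Theorem~2]{CN04}, \cite[Theorem~3.1]{CN08}}]\label{lem:CN}
Let $(X,Z)$ be a memoryless source. Terminal $j$ observes $X_j^b$, and $Z^b$ is public. Suppose that $0\le R'<\min_{\lambda\in\Lambda}G_\lambda(X|Z)$, or that $R'=0$. Then for each $b$ there is a public discussion with transcript $F$, after which the terminals $j\in A$ compute keys $K_j\in[L']$, $L'=\lfloor2^{bR'}\rfloor$, with the following properties as $b\to\infty$. The keys all agree with probability tending to one, and $\log L'-H(K_j|Z^b,F)=o(b)$ for $j\in A$.
\end{lemma}

A \emph{multiterminal channel} is a conditional distribution $W(y,z|t)$ with $y=(y_1,\dots,y_m)$. Terminal $1$ chooses the input $T$, terminal $j$ receives $Y_j$, and $Z$ is received by all terminals and by the eavesdropper. The observations of compromised terminals are represented by $Z$. A \emph{source} is a channel with a single input letter. We write $W_Z$ for the marginal channel from $T$ to $Z$, and set
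\[
X_1=(T,Y_1),\qquad X_j=Y_j\quad(j\ge2).
\]
Let $\cQ$ be the polytope of distributions $Q_{TYZ}$ that vanish wherever $W$ does, and let $G_\lambda(Q):=G_\lambda(X|Z)_Q$. The Csisz\'ar--Narayan capacity is
\begin{equation}
C(W):=\max_{P_T}\min_{\lambda\in\Lambda}G_\lambda(P_TW),
\end{equation}
where $P_TW\in\cQ$ is the joint distribution of input and outputs.

\section{Two-Parameter R\'enyi Secrecy Capacity}\label{sec:cap}
\subsection{Definition and Basic Properties}
We measure the deviation of $Q\in\cQ$ from the channel in two ways:
\begin{equation}
d(Q):=D(Q\|Q_TW),\qquad d_Z(Q):=\min_{P_T}D(Q_Z\|P_TW_Z).
\end{equation}
Here $P_TW_Z$ is the output distribution of $W_Z$. Data processing gives $0\le d_Z\le d$. For $\alpha\in[1/a,1)$, let
\begin{equation}
\Lambda_\alpha:=\Big\{\lambda\in\Lambda:|\lambda|\le\frac1{1-\alpha}\Big\}=\Big\{\lambda\in\Lambda:\kl\le\frac\alpha{1-\alpha}\Big\}.
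\end{equation}
By~\eqref{eq:range}, this set is nonempty exactly when $\alpha\ge1/a$. For $\alpha\in[1/a,1)$ and $\beta\in(0,1]$, we define the \emph{two-parameter R\'enyi secrecy capacity} by
\begin{equation}\label{eq:def}
\Ct_{\alpha,\beta}(W):=\min_{\lambda\in\Lambda_\alpha}\max_{Q\in\cQ}\Big\{G_\lambda(Q)-\frac\alpha{1-\alpha}d(Q)-\frac{\alpha(1-\beta)}{\beta(1-\alpha)}d_Z(Q)\Big\},
\end{equation}
and we set $\Ct_{1,\beta}(W):=C(W)$. If $Z$ is constant, then $d_Z=0$ and we simply write $\Ct_\alpha(W)$.

The function $G_\lambda$ is not concave. The next lemma shows that subtracting $\kl d$ makes it so.

\begin{lemma}\label{lem:concave}
The function $d$ is convex and continuous on $\cQ$, and $d_Z$ is convex and lower semicontinuous. For each $\lambda\in\Lambda$, the function $\Gamma_\lambda:=G_\lambda-\kl d$ is concave and continuous on $\cQ$, and
\begin{equation}\label{eq:Gamma}
\Gamma_\lambda(Q)=\sum_{B\not\ni1}\lambda_BH(Y_{B^c},Z|T)_Q+\sum_{B\ni1}\lambda_BH(Y_{B^c}|Z)_Q+\kl\,\mathbb E_Q\log W(Y,Z|T).
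\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $d(Q)=-H(Y,Z|T)_Q-\mathbb E_Q\log W(Y,Z|T)$, and conditional entropy is concave and continuous in the joint distribution. The function $d_Z$ is the minimum of a jointly convex, lower semicontinuous function over a compact convex set. This proves the first statement.

If $1\notin B$, then $H(X_{B^c},Z)=H(T)+H(Y_{B^c},Z|T)$. If $1\in B$, then $H(X_{B^c},Z)=H(Z)+H(Y_{B^c}|Z)$. Substitute these into~\eqref{eq:G}. By~\eqref{eq:weights}, the terms $H(T)$ and $H(Z)$ cancel, and
\[
G_\lambda(Q)=\sum_{B\not\ni1}\lambda_BH(Y_{B^c},Z|T)+\sum_{B\ni1}\lambda_BH(Y_{B^c}|Z)-\kl H(Y,Z|T).
\]
Subtracting $\kl d(Q)$ gives~\eqref{eq:Gamma}, in which every term is concave and continuous.
\end{IEEEproof}

For a source, the R\'enyi secrecy capacity can be written with R\'enyi divergences. Given $\lambda\in\Lambda_\alpha$, define
\begin{equation}
J_{\alpha,\lambda}(P_X):=\kl\inf_{(q_B)}D_\gamma\Big(P_X\Big\|\prod_Bq_B^{\lambda_B/\kl}\Big),\qquad\gamma=\frac\alpha{1-(1-\alpha)|\lambda|}\in(1,\infty],
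\end{equation}
where $q_B$ ranges over the strictly positive distributions of $X_{B^c}$.

\begin{proposition}\label{prop:source}
Let $P_{XZ}$ be a source, $\alpha\in[1/a,1)$ and $\beta\in(0,1]$. Then
\begin{equation}\label{eq:source}
\Ct_{\alpha,\beta}(P_{XZ})=\min_{\lambda\in\Lambda_\alpha}\frac\alpha{\beta(1-\alpha)}\log\sum_zP_Z(z)\exp\Big\{\frac{\beta(1-\alpha)}\alpha J_{\alpha,\lambda}(P_{X|z})\Big\}.
\end{equation}
In particular, the following statements hold.
\begin{enumerate}
\item If $m=2$ and $Z$ is constant, then $\Ct_\alpha=J_{\alpha/(2\alpha-1)}(X_1:X_2)$.
\item If $X_1=\dots=X_m$, then $\Ct_{\alpha,\beta}=\widetilde H_{\alpha,\beta}(X_1|Z)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
First let $Z$ be constant, and put $g=\prod_Bq_B^{\lambda_B/\kl}$. Entropy is the infimum of cross entropies, so $G_\lambda(Q)=\inf_{(q_B)}\kl D(Q\|g)$. The function $\kl D(Q\|g)-\frac\alpha{1-\alpha}D(Q\|P)$ is convex in $(q_B)$. It is concave in $Q\ll P$ because $\kl\le\frac\alpha{1-\alpha}$. Since $\frac\gamma{\gamma-1}=\frac\alpha{(1-\alpha)\kl}$, Lemmas~\ref{lem:sion} and~\ref{lem:renyi} give
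\begin{equation}\label{eq:Jvar}
\max_{Q\ll P}\Big\{G_\lambda(Q)-\frac\alpha{1-\alpha}D(Q\|P)\Big\}=J_{\alpha,\lambda}(P).
\end{equation}
For general $Z$, the objective in~\eqref{eq:def} equals
\[
\sum_zQ_Z(z)\Big[G_\lambda(Q_{X|z})-\frac\alpha{1-\alpha}D(Q_{X|z}\|P_{X|z})\Big]-\frac\alpha{\beta(1-\alpha)}D(Q_Z\|P_Z).
\]
Maximize over each $Q_{X|z}$ by~\eqref{eq:Jvar}, and then over $Q_Z$ by the Gibbs variational principle. This yields~\eqref{eq:source}.

If $m=2$, the only fractional partition is $\lambda_{\{1\}}=\lambda_{\{2\}}=1$, which gives Statement~1. If all observations coincide, then $G_\lambda(Q_{X|z})=H(X_1)_{Q_{X|z}}$. By Lemma~\ref{lem:renyi} with $g=1$, the maximum in~\eqref{eq:Jvar} is then the order-$\alpha$ R\'enyi entropy of $P_{X_1|z}$. Statement~2 follows.
\end{IEEEproof}

\begin{proposition}[Monotonicity and Limit]\label{prop:mono}
The quantity $\Ct_{\alpha,\beta}(W)$ is non-increasing in $\alpha$ and non-decreasing in $\beta$. For every $\beta\in(0,1]$, it converges to $C(W)$ as $\alpha\to1$.
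\end{proposition}
\begin{IEEEproof}
When $\alpha<1$ increases, $\Lambda_\alpha$ grows and both penalties in~\eqref{eq:def} increase. When $\beta$ increases, the second penalty decreases. Choosing $Q=P_TW$ shows that $\Ct_{\alpha,\beta}(W)\ge C(W)$.

The function $G_\lambda(P_TW)=\Gamma_\lambda(P_TW)$ is concave in $P_T$ and affine in $\lambda$. By Lemma~\ref{lem:sion}, some $\lambda^*$ satisfies $\max_{P_T}G_{\lambda^*}(P_TW)=C(W)$. For $\alpha\ge1-1/m$ we have $\lambda^*\in\Lambda_\alpha$. Let $Q_\alpha$ attain the inner maximum in~\eqref{eq:def} for $\lambda^*$. This maximum is nonnegative and $G_{\lambda^*}$ is bounded, so $d(Q_\alpha)\to0$ as $\alpha\to1$. Every limit point of $Q_\alpha$ therefore has the form $P_TW$. Hence $\limsup_{\alpha\to1}\Ct_{\alpha,\beta}(W)\le\limsup_{\alpha\to1}G_{\lambda^*}(Q_\alpha)\le C(W)$.
\end{IEEEproof}

\subsection{Variational Expression}
For $Q\in\cQ$ and $r\ge0$, define
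\begin{equation}
C(Q,r):=\min_{\lambda\in\Lambda}\{G_\lambda(Q)+\kl r\}.
\end{equation}
Thus $C(Q,0)$ is the secret key capacity of the source $Q$. The meaning of $r$ will be explained by Lemma~\ref{lem:parity}. For $\beta\in(0,1)$ and $R\ge0$, let
\begin{align}
\cE_\beta(R)&:=\min_{Q\in\cQ,\,r\ge0}\Big\{\frac\beta{1-\beta}\big(d(Q)+r\big)+d_Z(Q)+|R-C(Q,r)|^+\Big\},\label{eq:Eb}\\
\cE_{\rm tv}(R)&:=\min_{Q\in\cQ,\,r\ge0}\max\Big\{d(Q)+r,\ d_Z(Q)+|R-C(Q,r)|^+\Big\}.\label{eq:Etv}
\end{align}
Both minima are attained, because the objectives are lower semicontinuous and tend to infinity with $r$. The following theorem expresses them through $\Ct_{\alpha,\beta}$. Its change of variables and its use of the minimax theorem follow the treatment of privacy amplification in~\cite{LLY}.

\begin{theorem}[Variational Expression]\label{thm:var}
For $\beta\in(0,1)$ and $R\ge0$,
\begin{align}
\cE_\beta(R)&=\max_{\max\{\beta,1/a\}\le\alpha\le1}\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\big\{R-\Ct_{\alpha,\beta}(W)\big\},\label{eq:var1}\\
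\cE_{\rm tv}(R)&=\sup_{0<\beta<1}(1-\beta)\,\cE_\beta(R).\label{eq:var2}
\end{align}
\end{theorem}
\begin{IEEEproof}
Put $c=\beta/(1-\beta)$ and replace $r$ by $s=d(Q)+r$. The set $\mathcal D=\{(Q,s):Q\in\cQ,\ s\ge d(Q)\}$ is convex, and $G_\lambda(Q)+\kl r=\Gamma_\lambda(Q)+\kl s$. Hence
\begin{equation}\label{eq:minmax}
\cE_\beta(R)=\min_{(Q,s)\in\mathcal D}\ \max_{\mu\in[0,1],\,\lambda\in\Lambda}\Big\{cs+d_Z(Q)+\mu\big(R-\Gamma_\lambda(Q)-\kl s\big)\Big\}.
\end{equation}
The vectors $\nu=\mu\lambda$ form a compact convex set. We have $\mu=\sum_{B\ni1}\nu_B$ and $\mu\kl=\sum_{B\not\ni1}\nu_B$, so by~\eqref{eq:Gamma} the objective is affine in $\nu$. By Lemma~\ref{lem:concave}, it is convex and lower semicontinuous in $(Q,s)$. Lemma~\ref{lem:sion} allows us to exchange the two optimizations.

If $\mu\kl>c$, the infimum over $s$ is $-\infty$. Otherwise it is attained at $s=d(Q)$. Therefore
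\[
\cE_\beta(R)=\max_{\mu,\lambda:\ \mu\kl\le c}\ \min_{Q\in\cQ}\big\{c\,d(Q)+d_Z(Q)+\mu(R-G_\lambda(Q))\big\}.
\]
Set $\mu=\frac{\beta(1-\alpha)}{\alpha(1-\beta)}$, so that $\mu\in[0,1]$ corresponds to $\alpha\in[\beta,1]$. For $\alpha=1$ the inner minimum is zero. For $\alpha<1$ we have $c/\mu=\alpha/(1-\alpha)$, so the constraint $\mu\kl\le c$ reads $\kl\le\alpha/(1-\alpha)$. It can be met only if $\alpha\ge1/a$, and it then says that $\lambda\in\Lambda_\alpha$. Comparison with~\eqref{eq:def} proves~\eqref{eq:var1}.

Next, $\psi(Q,s)=d_Z(Q)+|R-\min_\lambda\{\Gamma_\lambda(Q)+\kl s\}|^+$ is convex and lower semicontinuous on $\mathcal D$. Applying Lemma~\ref{lem:sion} again,
\[
\cE_{\rm tv}(R)=\min_{\mathcal D}\max_{\theta\in[0,1]}\{\theta s+(1-\theta)\psi\}=\max_{\theta\in[0,1]}\inf_{\mathcal D}\{\theta s+(1-\theta)\psi\}.
\]
For $\theta\in(0,1)$ the infimum is $(1-\theta)\cE_\theta(R)\ge0$. For $\theta=1$ and $\theta=0$ it is zero, as is seen by taking $Q=P_TW$ with $s=0$ and with $s$ large, respectively. This proves~\eqref{eq:var2}.
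\end{IEEEproof}

\section{Strong Converse Exponent of Secret Key Agreement}\label{sec:exp}
\subsection{Problem and Main Result}
In an \emph{$n$-use protocol}, terminal $j$ holds a private finite random variable $U_j$, and $U_1,\dots,U_m$ are independent. The channel is used $n$ times. Before the first use and after every use, the terminals exchange finitely many public messages in a prescribed order. There is no limit on the number or the length of these messages.

Let $(T^{(i)},Y^{(i)},Z^{(i)})$ be the variables of the $i$th use. After this use, the private data of terminal $j$ are
\[
O_j^{(i)}=(U_j,Y_j^{(1)},\dots,Y_j^{(i)}),\qquad0\le i\le n.
\]
Let $V^{(i)}$ be the public record at the end of the discussion that follows. It consists of $Z^{(1)},\dots,Z^{(i)}$ and all messages sent so far. Each message is a function of the speaker's private data and the current public record. The input $T^{(i)}$ is a function of $(O_1^{(i-1)},V^{(i-1)})$. Finally, with $V=V^{(n)}$, each terminal $j\in A$ outputs a key $K_j\in[L]$ as a function of $(O_j^{(n)},V)$.

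All these variables are functions of the sample point $\omega=(u,(y^{(i)},z^{(i)})_{i\le n})$, whose distribution is
\begin{equation}\label{eq:P}
P(\omega)=\prod_{j=1}^mP_{U_j}(u_j)\prod_{i=1}^nW(y^{(i)},z^{(i)}|t^{(i)}).
\end{equation}
Let $\Phi_L$ be the uniform distribution on $\{(k,\dots,k):k\in[L]\}\subseteq[L]^A$. An ideal key has distribution $\Phi_L$ and is independent of $V$. We assess a protocol $\Pi$ by
\begin{equation}
\Delta(\Pi):=\frac12\big\|P_{K_AV}-\Phi_L\times P_V\big\|_1,\qquad\mathsf D_\beta(\Pi):=D_\beta(P_{K_AV}\|\Phi_L\times P_V).
\end{equation}
The order $\beta=1/2$ is the negative logarithm of the squared fidelity. We restrict attention to $\beta\in(0,1)$, since for $\beta\ge1$ any chance of disagreement makes $\mathsf D_\beta$ infinite. Let $\mathcal A_n(R)$ be the set of $n$-use protocols with $L=\lceil2^{nR}\rceil$. The strong converse exponents are
\begin{align}
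E_{\rm sk}^{(\beta)}(W,R)&:=\lim_{n\to\infty}\frac1n\inf_{\Pi\in\mathcal A_n(R)}\mathsf D_\beta(\Pi),\\
E_{\rm sk}^{\rm tv}(W,R)&:=\lim_{n\to\infty}-\frac1n\log\sup_{\Pi\in\mathcal A_n(R)}\big(1-\Delta(\Pi)\big).
\end{align}

\begin{theorem}\label{thm:main}
For every multiterminal channel $W$, every $A$ with $a\ge2$, every $R\ge0$ and every $\beta\in(0,1)$, these limits exist, and
\begin{align}
E_{\rm sk}^{(\beta)}(W,R)&=\cE_\beta(R)=\max_{\max\{\beta,1/a\}\le\alpha\le1}\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\big\{R-\Ct_{\alpha,\beta}(W)\big\},\label{eq:main1}\\
E_{\rm sk}^{\rm tv}(W,R)&=\cE_{\rm tv}(R)=\sup_{1/a\le\alpha\le1}\ \sup_{0<\beta\le\alpha}\frac{\beta(1-\alpha)}\alpha\big\{R-\Ct_{\alpha,\beta}(W)\big\}.\label{eq:main2}
\end{align}
Moreover, every $n$-use protocol $\Pi$ with $L\ge2^{nR}$ satisfies
\begin{equation}\label{eq:finite}
\mathsf D_\beta(\Pi)\ge n\,\cE_\beta(R),\qquad1-\Delta(\Pi)\le2^{-n\cE_{\rm tv}(R)}.
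\end{equation}
\end{theorem}

The second equalities in~\eqref{eq:main1} and~\eqref{eq:main2} are Theorem~\ref{thm:var}. The rest follows from Propositions~\ref{prop:ach} and~\ref{prop:opt} below.

\begin{remark}
If all terminals have the same observation and $\beta\ge1/a$, Proposition~\ref{prop:source} turns~\eqref{eq:main1} into the privacy amplification exponent of~\cite{LLY}. For $\beta<1/a$ the range of $\alpha$ is shorter than in~\cite{LLY}, because the terminals may use private randomness. For the fractional partition given by a partition into $k$ blocks, the condition $\lambda\in\Lambda_\alpha$ reads $\alpha\ge1/k$. The order $1/k$ already appears in the H\"older argument of~\cite{TN}.
\end{remark}

\subsection{Proof of the Achievability Part}
As in the argument of Dueck and K\"orner~\cite{DK}, we use a good protocol for an auxiliary distribution and pay for the change of measure. Two more ingredients are needed. The first is an auxiliary distribution for the private randomness that helps every fractional partition at once.

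\begin{lemma}[Parity Source]\label{lem:parity}
For every $r\ge0$ there are an integer $\ell$ and a distribution $Q_N$ of $N=(N_1,\dots,N_m)\in(\mathbb F_2^\ell)^m$ such that
\begin{equation}
D(Q_N\|{\rm Unif})=r\qquad\text{and}\qquad G_\lambda(N)=\kl r\quad\text{for all }\lambda\in\Lambda.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take $\ell\ge r$ and a distribution $\pi$ on $\mathbb F_2^\ell$ with entropy $\ell-r$. Let $Q_N(x_1,\dots,x_m)=2^{-\ell(m-1)}\pi(x_1+\dots+x_m)$. Any $m-1$ of the components are independent and uniform, and $H(N)=m\ell-r$. This gives the first identity. Every $B\in\mathcal B$ is nonempty, so $H(N_{B^c})=\ell|B^c|$. By~\eqref{eq:weights}, $\sum_B\lambda_B|B^c|=m\kl$. Hence $G_\lambda(N)=\kl m\ell-\kl(m\ell-r)=\kl r$.
\end{IEEEproof}

The second ingredient deals with the marginal $P_V$ in the ideal distribution. The transcripts of the auxiliary protocol may be very unlikely under the true channel. To make them likely, each terminal secretly imitates them with probability $1/2$.

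\begin{lemma}\label{lem:block}
Let $Q\in\cQ$, $r\ge0$ and $\eta>0$. Suppose that $0\le R'<C(Q,r)$, or that $R'=0$. For all large $b$, there are a $b$-use protocol with key size $L'\le2^{bR'}$ and a distribution $S_{K_AV}$, under which all keys equal a common value $K$, such that
\begin{align}
D(S_{K_AV}\|P_{K_AV})&\le b\,(d(Q)+r+\eta),\label{eq:b1}\\
D(S_V\|P_V)&\le b\,(d_Z(Q)+\eta),\label{eq:b2}\\
H(K|V)_S&\ge b\,(R'-\eta).\label{eq:b3}
\end{align}
\end{lemma}
\begin{IEEEproof}
Consider the auxiliary source $Q\times Q_N$, with $Q_N$ from Lemma~\ref{lem:parity}, in which terminal $j$ observes $(X_j,N_j)$. By additivity of $G_\lambda$, the minimum in Lemma~\ref{lem:CN} for this source is $C(Q,r)$. Take the discussion and the key maps provided by that lemma, and extend them arbitrarily to observations of probability zero. Let $\overline Q$ be the resulting distribution of $(K_A,V)$, where $V=(Z^b,F)$. Let $P_T^*$ attain the minimum in $d_Z(Q)$.

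We now define a protocol for the true channel. Each terminal privately tosses a fair coin to choose one of two modes. The channel is used $b$ times, and then the discussion takes place.
\begin{itemize}
\item In \emph{regular mode}, terminal $j$ draws $N_j^b$ uniformly, and computes its messages and key by the maps above. Terminal $1$ draws its inputs i.i.d.\ from $Q_T$.
\item In \emph{decoy mode}, a terminal draws each of its messages from the conditional distribution of that message under $\overline Q$, given $Z^b$ and the preceding messages. If this distribution is undefined, it sends a fixed message. Its key is $1$. Terminal $1$ draws its inputs i.i.d.\ from $P_T^*$.
\end{itemize}

With probability $2^{-m}$, all terminals are in regular mode. They then apply the maps to i.i.d.\ copies of the source $(Q_TW)\times{\rm Unif}$. Let $P^{\rm reg}$ be the distribution of $(K_A,V)$ in this case. Since $P_{K_AV}\ge2^{-m}P^{\rm reg}$, data processing gives
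\begin{equation}\label{eq:reg}
D(\overline Q\|P_{K_AV})\le m+D(\overline Q\|P^{\rm reg})\le m+b\,(d(Q)+r).
\end{equation}
With probability $2^{-m}$, all terminals are in decoy mode. Therefore, on the support of $\overline Q_V$,
\[
P_V(z^b,f)\ge2^{-m}(P_T^*W_Z)^{\times b}(z^b)\,\overline Q(f|z^b).
\]
Since $\overline Q_V(z^b,f)=Q_Z^{\times b}(z^b)\,\overline Q(f|z^b)$, it follows that
\begin{equation}\label{eq:decoy}
D(\overline Q_V\|P_V)\le m+b\,d_Z(Q).
\end{equation}

Let $S$ be $\overline Q$ conditioned on the event that all keys agree. The probability of this event tends to one. Applying the first part of Lemma~\ref{lem:cond} to~\eqref{eq:reg} and~\eqref{eq:decoy} gives~\eqref{eq:b1} and~\eqref{eq:b2} for large $b$. Its second part, applied to $(K_j,V)$ for any $j\in A$, gives $\log L'-H(K|V)_S=o(b)$, and hence~\eqref{eq:b3}.
\end{IEEEproof}

\begin{proposition}\label{prop:ach}
For every $R\ge0$ and $\beta\in(0,1)$,
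\begin{align}
\limsup_{n\to\infty}\frac1n\inf_{\Pi\in\mathcal A_n(R)}\mathsf D_\beta(\Pi)&\le\cE_\beta(R),\\
\limsup_{n\to\infty}-\frac1n\log\sup_{\Pi\in\mathcal A_n(R)}(1-\Delta(\Pi))&\le\cE_{\rm tv}(R).
\end{align}
\end{proposition}
\begin{IEEEproof}
Fix $Q$, $r$, $\eta$ and $R'\le R$ as in Lemma~\ref{lem:block}, and fix a block length $b$ for which the lemma holds. Given $n$, run $k=\lfloor n/b\rfloor$ independent copies of the block protocol, and send a fixed letter in the remaining uses. Each terminal in $A$ concatenates its $k$ keys. Since $(L')^k\le2^{nR}\le L$, we may identify $[L']^k$ with a subset of $[L]$. This defines $\Pi_n\in\mathcal A_n(R)$.

Let $P_n$ be the distribution of the keys and the public record under $\Pi_n$, and let $P_n'$ be the corresponding ideal distribution. Let $S_n$ be the product of $S^{\times k}$ and the true distribution of the remaining public outputs. Under $S_n$, the variable $\log(S_n/P_n)$ is a sum of $k$ bounded i.i.d.\ terms with mean $D(S_{K_AV}\|P_{K_AV})$. The variable $\log(S_n/P_n')$ is $\log L$ plus a sum of $k$ bounded i.i.d.\ terms with mean $D(S_V\|P_V)-H(K|V)_S$. Put
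\[
e_1=d(Q)+r+2\eta,\qquad e_2=d_Z(Q)+R-R'+3\eta.
\]
By~\eqref{eq:b1}--\eqref{eq:b3} and the law of large numbers, for large $n$ there is a set of $S_n$-probability at least $1/2$ on which
\[
P_n\ge2^{-ne_1}S_n\qquad\text{and}\qquad P_n'\ge2^{-ne_2}S_n.
\]
Summing over this set yields
\begin{align*}
1-\Delta(\Pi_n)&=\sum\min\{P_n,P_n'\}\ge\tfrac12\,2^{-n\max\{e_1,e_2\}},\\
\mathsf D_\beta(\Pi_n)&=\frac{-1}{1-\beta}\log\sum P_n^\beta(P_n')^{1-\beta}\le n\Big(\frac\beta{1-\beta}e_1+e_2\Big)+\frac1{1-\beta}.
\end{align*}
Let $n\to\infty$. Then let $\eta\to0$ and $R'\to\min\{R,C(Q,r)\}$, so that $R-R'\to|R-C(Q,r)|^+$. Minimizing over $(Q,r)$ completes the proof.
\end{IEEEproof}

\subsection{Proof of the Optimality Part}
We show that any change of measure on an interactive protocol is dominated by a single pair $(Q,r)$. The proof follows $G_\lambda$ through the protocol, as in~\cite{CN08}, but under an arbitrary distribution $S$. The independence and Markov relations of~\eqref{eq:P} fail under $S$. In the spirit of~\cite{TW20}, we charge their failure to $D(S\|P)$. The point is that the price is exactly $\kl$ per bit, which is what the parity source gains.

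\begin{lemma}\label{lem:key}
Consider an $n$-use protocol. Let $S\ll P$ be a distribution of the sample point under which all keys equal a common value $K$. Then there are $Q\in\cQ$ and $r\ge0$ such that
\begin{align}
D(S\|P)&=n\,(d(Q)+r),\label{eq:k1}\\
D(S_V\|P_V)&\ge n\,d_Z(Q),\label{eq:k2}\\
H(K|V)_S&\le n\,C(Q,r).\label{eq:k3}
\end{align}
\end{lemma}
\begin{IEEEproof}
All entropies and expectations are taken under $S$. Let $Q_i$ be the distribution of $(T^{(i)},Y^{(i)},Z^{(i)})$. It lies in $\cQ$ because $S\ll P$. Put $Q=\frac1n\sum_iQ_i$.

\textit{Step 1: The total divergence.} The pair $(O^{(i-1)},V^{(i-1)})$ determines, and is determined by, $U$ and the outputs of the first $i-1$ uses. By~\eqref{eq:P} and the chain rule,
\begin{equation}\label{eq:chain}
D(S\|P)=D(S_U\|P_U)+\sum_{i=1}^n\delta_i,
\end{equation}
where
\[
\delta_i=-H(Y^{(i)},Z^{(i)}|O^{(i-1)},V^{(i-1)})-\mathbb E\log W(Y^{(i)},Z^{(i)}|T^{(i)}).
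\]
Since $T^{(i)}$ is a function of $(O^{(i-1)},V^{(i-1)})$, we have $\delta_i\ge d(Q_i)$. Convexity of $d$ gives $D(S\|P)\ge n\,d(Q)$. Thus~\eqref{eq:k1} defines a number $r\ge0$.

\textit{Step 2: The public record.} Apply the chain rule to $V$ in temporal order, and discard the nonnegative terms that belong to messages. This gives
\[
D(S_V\|P_V)\ge\sum_{i=1}^n\sum_vS_{V^{(i-1)}}(v)\,D\big(S_{Z^{(i)}|V^{(i-1)}=v}\,\big\|\,P_{Z^{(i)}|V^{(i-1)}=v}\big).
\]
By~\eqref{eq:P}, each $P_{Z^{(i)}|V^{(i-1)}=v}$ has the form $P_TW_Z$. The function $q\mapsto\min_{P_T}D(q\|P_TW_Z)$ is convex. Jensen's inequality over $v$ and $i$ proves~\eqref{eq:k2}.

\textit{Step 3: The private randomness.} Fix $\lambda\in\Lambda$. By subadditivity of entropy and~\eqref{eq:weights},
\begin{equation}\label{eq:init}
G_\lambda(U)\le\kl\Big(\sum_jH(U_j)-H(U)\Big)\le\kl D(S_U\|P_U).
\end{equation}
The last inequality holds because $P_U$ is a product distribution.

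\textit{Step 4: One channel use.} Write $O,V'$ for $O^{(i-1)},V^{(i-1)}$, and $T,Y,Z$ for the variables of the $i$th use. By~\eqref{eq:G},
\begin{align}
&G_\lambda(O^{(i)}|V',Z)-G_\lambda(O|V')\nonumber\\
&\qquad=\sum_B\lambda_BH(Y_{B^c},Z|O_{B^c},V')-H(Z|V')-\kl H(Y,Z|O,V').\label{eq:incr}
\end{align}
If $1\notin B$, then $T$ is a function of $(O_{B^c},V')$, and so
\[
H(Y_{B^c},Z|O_{B^c},V')\le H(Y_{B^c},Z|T).
\]
If $1\in B$, the chain rule and the removal of conditioning give
\[
H(Y_{B^c},Z|O_{B^c},V')\le H(Z|V')+H(Y_{B^c}|Z).
\]
The sets containing $1$ have total weight one, so the terms $H(Z|V')$ cancel in~\eqref{eq:incr}. Moreover, $-H(Y,Z|O,V')=\delta_i+\mathbb E\log W(Y,Z|T)$. Using~\eqref{eq:Gamma}, we obtain
\begin{equation}\label{eq:use}
G_\lambda(O^{(i)}|V',Z)-G_\lambda(O|V')\le\Gamma_\lambda(Q_i)+\kl\delta_i.
\end{equation}

\textit{Step 5: The key.} Messages and keys are functions of the local views, whatever the distribution of the sample point. So Lemma~\ref{lem:CNineq} applies under $S$. It shows that no message increases $G_\lambda$, and that $H(K|V)\le G_\lambda(O^{(n)}|V)$. Adding~\eqref{eq:init} and~\eqref{eq:use} for all $i$, we find
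\begin{align*}
H(K|V)&\le\kl D(S_U\|P_U)+\sum_{i=1}^n\big(\Gamma_\lambda(Q_i)+\kl\delta_i\big)\\
&\le n\,\Gamma_\lambda(Q)+\kl D(S\|P)\\
&=n\big(G_\lambda(Q)+\kl r\big).
\end{align*}
The second line uses~\eqref{eq:chain} and the concavity of $\Gamma_\lambda$, and the third uses~\eqref{eq:k1}. Neither $Q$ nor $r$ depends on $\lambda$. Minimizing over $\lambda$ proves~\eqref{eq:k3}.
\end{IEEEproof}

\begin{proposition}\label{prop:opt}
Every $n$-use protocol with $L\ge2^{nR}$ satisfies~\eqref{eq:finite}.
\end{proposition}
\begin{IEEEproof}
Write $P'=\Phi_L\times P_V$. If $P_{K_AV}$ and $P'$ have disjoint supports, there is nothing to prove. Otherwise, let $S_{K_AV}$ be any distribution supported on the intersection of their supports. All keys agree under it. Extend it to the sample point by $S(\omega)=S_{K_AV}(k_A,v)P(\omega|k_A,v)$, which does not change its divergence from $P$. We have
\[
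D(S_{K_AV}\|P')=D(S_V\|P_V)+\log L-H(K|V)_S,
\]
and $\log L\ge\max\{nR,H(K|V)_S\}$. Lemma~\ref{lem:key} therefore provides $(Q,r)$ with
\begin{equation}\label{eq:two}
D(S_{K_AV}\|P_{K_AV})=n(d(Q)+r),\qquad D(S_{K_AV}\|P')\ge n\big(d_Z(Q)+|R-C(Q,r)|^+\big).
\end{equation}

For the R\'enyi divergence, let $S_{K_AV}$ be the minimizer in Lemma~\ref{lem:renyi}. Then
\[
\mathsf D_\beta(\Pi)=\frac\beta{1-\beta}D(S_{K_AV}\|P_{K_AV})+D(S_{K_AV}\|P')\ge n\,\cE_\beta(R).
\]
For the total variation distance, put $\sigma=1-\Delta(\Pi)$ and take $S_{K_AV}=\min\{P_{K_AV},P'\}/\sigma$. Both divergences in~\eqref{eq:two} are then at most $-\log\sigma$. Hence $-\log\sigma\ge n\,\cE_{\rm tv}(R)$.
\end{IEEEproof}

\begin{remark}
Some works, such as~\cite{CHT}, replace $P_V$ in the ideal distribution by an optimally chosen distribution. For this criterion, Theorem~\ref{thm:main} holds with $d_Z$ replaced by zero, that is, with $\Ct_{\alpha,1}$ in place of $\Ct_{\alpha,\beta}$. In Proposition~\ref{prop:ach}, choose the public marginal of $S_n$ as the reference. In Proposition~\ref{prop:opt}, bound the divergence between the public marginals by zero. The proof of Theorem~\ref{thm:var} is unchanged.
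\end{remark}

\section{Strong Converses and Special Cases}\label{sec:cons}
\subsection{Strong Converse Theorems}
\begin{corollary}[Exponential Strong Converse]
The exponents in Theorem~\ref{thm:main} are positive if and only if $R>C(W)$. For such $R$, consider an $n$-use protocol with $L\ge2^{nR}$. If its keys disagree with probability $\epsilon$, and $P_{K_jV}$ is at total variation distance $\delta$ from ${\rm Unif}\times P_V$ for some $j\in A$, then
\begin{equation}
\epsilon+\delta\ge1-2^{-n\cE_{\rm tv}(R)}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
The minima in~\eqref{eq:Eb} and~\eqref{eq:Etv} are attained. They vanish exactly when some pair has $d(Q)=r=0$ and $R\le C(Q,0)$. This is the condition $R\le C(W)$. The last claim follows from~\eqref{eq:finite} and the triangle inequality $\Delta(\Pi)\le\epsilon+\delta$.
\end{IEEEproof}

The next corollary answers the question in~\cite[Section~VII]{TN}, with weak secrecy measured by the security index of~\cite{CN04}. It covers channels as well as sources.

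\begin{corollary}[Strong Converse under Weak Secrecy]
Let $p>0$. Consider a sequence of $n$-use protocols with key sizes $L_n$, and random variables $K\in[L_n]$ that are functions of the sample point. Suppose that
\[
P\{K_j=K\text{ for all }j\in A\}\ge p\qquad\text{and}\qquad\log L_n-H(K|V)=o(n).
\]
Then $\limsup_{n\to\infty}\frac1n\log L_n\le C(W)$.
\end{corollary}
\begin{IEEEproof}
Let $S$ be $P$ conditioned on the displayed event. Then $D(S\|P)\le\log(1/p)$, and Lemma~\ref{lem:cond} gives $\log L_n\le H(K|V)_S+o(n)$. By Lemma~\ref{lem:key}, there are $(Q_n,r_n)$ with $d(Q_n)+r_n\to0$ and $\frac1n\log L_n\le C(Q_n,r_n)+o(1)$. Every limit point of $Q_n$ has the form $P_TW$, and $C(\cdot,\cdot)$ is continuous. The claim follows.
\end{IEEEproof}

\subsection{Special Cases}
For the fidelity and all higher orders, the parity source is not needed.

\begin{corollary}\label{cor:half}
For $\beta\in[1/2,1)$,
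\begin{equation}
E_{\rm sk}^{(\beta)}(W,R)=\min_{Q\in\cQ}\Big\{\frac\beta{1-\beta}d(Q)+d_Z(Q)+|R-C(Q,0)|^+\Big\}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Lemma~\ref{lem:uncross} implies $C(Q,r)\le C(Q,0)+r$. Since $\beta/(1-\beta)\ge1$, the choice $r=0$ is optimal in~\eqref{eq:Eb}.
\end{IEEEproof}

When $Z$ is constant, the parameter $\beta$ can be eliminated from~\eqref{eq:main2}. A positive term is largest at $\beta=\alpha$, so
\begin{equation}
E_{\rm sk}^{\rm tv}(W,R)=\sup_{1/a\le\alpha\le1}(1-\alpha)\big\{R-\Ct_\alpha(W)\big\}.
\end{equation}
For a two-terminal source, Proposition~\ref{prop:source} and the substitution $\gamma=\alpha/(2\alpha-1)$ give
\begin{align}
E_{\rm sk}^{(1/2)}(P_{X_1X_2},R)&=\sup_{1\le\gamma\le\infty}\frac{\gamma-1}\gamma\big\{R-J_\gamma(X_1:X_2)\big\},\\
E_{\rm sk}^{\rm tv}(P_{X_1X_2},R)&=\sup_{1\le\gamma\le\infty}\frac{\gamma-1}{2\gamma-1}\big\{R-J_\gamma(X_1:X_2)\big\}.
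\end{align}
For a point-to-point channel, with $m=2$ and with $Y_1$ and $Z$ constant, Corollary~\ref{cor:half} at $\beta=1/2$ gives the Dueck--K\"orner exponent of channel coding~\cite{DK}.

We close with an example in which $r>0$ is essential. Let $m=a=3$ and let $Z$ be constant. Terminals $1$ and $2$ share $h_1$ uniform bits, and terminals $2$ and $3$ share $h_2\ge h_1$ further independent uniform bits. The source $P$ and all its marginals are uniform on their supports, so~\eqref{eq:Gamma} is maximized by $Q=P$. Hence $C(Q,r)\le C(P,d(Q)+r)$, and we may take $Q=P$ in~\eqref{eq:Etv}. At the five vertices of $\Lambda$, the pair $(G_\lambda(P),\kl)$ takes the values
\[
(h_1,1),\quad(h_2,1),\quad(h_1+h_2,1),\quad\big(\tfrac{h_1+h_2}2,\tfrac12\big),\quad(h_1+h_2,2).
\]
Thus $C(P,r)=\min\{h_1+r,\frac12(h_1+h_2+r)\}$, and
\[
E_{\rm sk}^{\rm tv}(P,R)=\max\Big\{0,\ \frac{R-h_1}2,\ \frac{2R-h_1-h_2}3\Big\}.
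\]
The cut that determines the capacity $h_1$ governs the exponent only up to the rate $2h_2-h_1$. Beyond this rate, the partition into three blocks takes over.

\section{Conclusion and Discussion}\label{sec:con}
We have determined the strong converse exponent of secret key agreement in the multiterminal source and channel models. Under both the total variation distance and the R\'enyi divergences of order below one, it is given by a single-letter R\'enyi secrecy capacity. The two halves of the proof meet at one constant. A bit of divergence beyond the single-letter change of the channel raises $G_\lambda$ by at most $|\lambda|-1$, and the parity source attains this gain for all $\lambda$ simultaneously.

Our results do not cover eavesdropper side information that is hidden from the terminals, or channels with several simultaneous senders. In both settings, no single-letter formula is known even for the capacity. Our optimal protocols also use private randomness, and it would be interesting to find the exponent of deterministic protocols.

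\appendices
\section{Miscellaneous Lemmas}
We gather here the auxiliary results used above.

\begin{lemma}[{\cite[Theorem~30]{vEH}}]\label{lem:renyi}
Let $P$ be a distribution and $g$ a nonnegative function. For $\beta\in(0,1)$,
\[
D_\beta(P\|g)=\min_S\Big\{\frac\beta{1-\beta}D(S\|P)+D(S\|g)\Big\}.
\]
For $g>0$ and $\gamma\in(1,\infty]$,
\[
D_\gamma(P\|g)=\max_{S\ll P}\Big\{D(S\|g)-\frac\gamma{\gamma-1}D(S\|P)\Big\}.
\]
\end{lemma}
The cited theorem treats normalized $g$ and finite orders. The general case follows by scaling $g$, and the case $\gamma=\infty$ is immediate.

\begin{lemma}[Sion~\cite{Sion}]\label{lem:sion}
Let $\mathcal U$ and $\mathcal V$ be convex subsets of Euclidean spaces, with $\mathcal U$ compact. Suppose that $f:\mathcal U\times\mathcal V\to\mathbb R$ is concave and upper semicontinuous in $u$, and convex and lower semicontinuous in $v$. Then $\max_u\inf_vf(u,v)=\inf_v\max_uf(u,v)$.
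\end{lemma}

\begin{lemma}\label{lem:cond}
Let $Q=\theta S+(1-\theta)S'$, where $S,S'$ are distributions and $\theta\in(0,1]$.
\begin{enumerate}
\item For every distribution $P$, we have $D(S\|P)\le(D(Q\|P)+1)/\theta$.
\item If $Q$ is a distribution of $(K,V)$ with $K\in[L]$, then
\[
\log L-H(K|V)_S\le\big(\log L-H(K|V)_Q+1\big)/\theta.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Introduce the binary variable that selects $S$ or $S'$. Its mutual information with the sample is at most one bit. Therefore $\theta D(S\|P)+(1-\theta)D(S'\|P)\le D(Q\|P)+1$ and $H(K|V)_Q\le\theta H(K|V)_S+(1-\theta)\log L+1$. Both statements follow.
\end{IEEEproof}

The next lemma is due to Csisz\'ar and Narayan~\cite{CN08}. We include the proof to show that it needs no independence assumption.

\begin{lemma}\label{lem:CNineq}
Let $X=(X_1,\dots,X_m)$ and $V$ have any joint distribution, and let $\lambda\in\Lambda$.
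\begin{enumerate}
\item If $F$ is a function of $(X_j,V)$ for some $j$, then $G_\lambda(X|V,F)\le G_\lambda(X|V)$.
\item If $K$ is almost surely a function of $(X_j,V)$ for each $j\in A$, then $H(K|V)\le G_\lambda(X|V)$. In particular, $G_\lambda(X|V)\ge0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For Statement~1, note that $H(F|X_{B^c},V)=0$ if $j\notin B$. Hence
\[
G_\lambda(X|V)-G_\lambda(X|V,F)=H(F|V)-\sum_{B\ni j}\lambda_BH(F|X_{B^c},V)\ge0.
\]
For Statement~2, every $B^c$ with $B\in\mathcal B$ meets $A$, so $K$ is a function of $(X_{B^c},V)$. Therefore
\begin{align*}
\sum_B\lambda_BH(X_B|X_{B^c},V)&=\sum_B\lambda_BH(X_B|X_{B^c},K,V)\\
&\le\sum_B\lambda_B\sum_{j\in B}H(X_j|X_{[j-1]},K,V)=H(X|K,V).
\end{align*}
Since $H(X|K,V)=H(X|V)-H(K|V)$, the claim follows.
\end{IEEEproof}

The last lemma is proved by a standard uncrossing argument; see~\cite{CZ,PB} for related uses of supermodularity.

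\begin{lemma}\label{lem:uncross}
For every $Q$, the minimum of $G_\lambda(Q)$ over $\Lambda$ is attained at some $\lambda$ with $\kl\le1$.
\end{lemma}
\begin{IEEEproof}
The set function $f(B)=H(X_B|X_{B^c},Z)$ is supermodular, and $f(\emptyset)=0$. Among the minimizers, choose $\lambda$ to maximize $\sum_B\lambda_B|B|^2$. Fix $j\in A$, and suppose that two incomparable sets $B,B'$ of positive weight both omit $j$. Move a small equal weight from $B$ and $B'$ to $B\cup B'$ and $B\cap B'$, discarding the latter if it is empty. The new sets omit $j$, so the result lies in $\Lambda$. This move does not increase $G_\lambda(Q)$, and it strictly increases $\sum_B\lambda_B|B|^2$, which is a contradiction.

Hence the sets of positive weight that omit $j$ form a chain. They are nonempty, so they have a common element. Their total weight, which is $\kl$, is therefore at most one.
\end{IEEEproof}

\end{document}
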